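\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On Kaplansky's fifth conjecture in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kaplansky's fifth conjecture says that the antipode of a semi-simple Hopf
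algebra is an involution. It is a theorem in characteristic zero, and in
characteristics which are large compared to the dimension. We obtain two
results with no such bound. First, we prove the conjecture for all
semi-simple Hopf algebras of odd dimension, over every field of
characteristic different from $2$. The characteristic may divide the
dimension. When it does not, it follows that all these Hopf algebras lift to
characteristic zero. Second, we prove the conjecture in every dimension prime
to the characteristic $p$, provided that the order of the squared antipode
divides some $p^j+1$. The proofs use congruences for the rotation of long
tensor powers.
\end{abstract}

\section{Introduction and results}

All Hopf algebras and modules in this paper are finite dimensional. A Hopf
algebra $H$ is called \emph{involutory} if its antipode satisfies $S^2=\id$,
and \emph{cosemisimple} if the algebra $H^*$ is semi-simple. The fifth of
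Kaplansky's ten conjectures of 1975 \cite{K} asserts that a semi-simple Hopf
algebra over any field is involutory. Our main purpose is to prove this
conjecture in odd dimension, outside characteristic $2$. We first describe
what was known, and why the question matters for classification.

In characteristic zero, Larson and Radford \cite{LR1,LR2} proved that a
semi-simple Hopf algebra is both cosemisimple and involutory. Their theorem is
the starting point for classifying semi-simple Hopf algebras of a given
dimension; an example is the theorem of Jordan and Larson \cite{JL} that all
those of dimension $qr^2$, for distinct primes $q$ and $r$, are
group-theoretical. In characteristic $p$, Etingof and Gelaki \cite{EG} showed
that a Hopf algebra which is semi-simple \emph{and} cosemisimple lifts to
characteristic zero, and deduced that it is involutory.

If $H$ is only assumed to be semi-simple, the global dimension of the fusion
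category $\Rep H$ may vanish. The lifting theorem then does not apply, and even
fusion categories of rank two are a subject of current research \cite{G}.
Without the assumption of cosemisimplicity, the conjecture was proved for
large $p$ by Sommerh\"auser \cite{So}, and by Etingof and Gelaki \cite{EG},
whose bound in dimension $n>2$ is $p>n^{\varphi(n)/2}$. For a fixed $p$, bounds
of this kind cover only finitely many dimensions. They also cannot reach the
case $p\mid n$, since they work by showing that $H$ is cosemisimple, which is
false in that case.

Our main results are Theorems \ref{odd} and \ref{even}. Neither requires $p$
to be large.

\begin{thm}\label{odd}
Let $H$ be a semi-simple Hopf algebra of odd dimension over a field of
characteristic different from $2$. Then $S^2=\id$.
\end{thm}

By duality, the same holds for cosemisimple Hopf algebras. The theorem removes
the hypothesis of cosemisimplicity from the lifting theory in odd dimension.
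Write $W(k)$ for the ring of Witt vectors of $k$.

\begin{cor}\label{lift}
Let $k$ be algebraically closed of characteristic $p>2$, and let $n$ be prime
to $2p$. Then every semi-simple Hopf algebra of dimension $n$ over $k$ is
cosemisimple, and is the reduction of a Hopf algebra, free over $W(k)$, whose
generic fibre is semi-simple. There are finitely many of them up to
isomorphism. If $n=qr^2$ for distinct primes $q$ and $r$, then the geometric
generic fibre is group-theoretical.
\end{cor}

The main step towards Theorem \ref{odd} is an analogue of Burnside's theorem
that a group of odd order has no non-trivial real irreducible character. In
characteristic zero it is due to Kashina, Sommerh\"auser and Zhu \cite{KSZ1}.

\begin{thm}\label{burnside}
Let $H$ be a semi-simple Hopf algebra of odd dimension over an algebraically
closed field of characteristic different from $2$. Then the trivial module is
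the only self-dual simple $H$-module.
\end{thm}

Our second main result allows even dimension and characteristic $2$, at the
price of a condition on the order of the antipode. The condition holds when
$S^4=\id$, and in particular when $H$ has no non-trivial group-like element.

\begin{thm}\label{even}
Let $H$ be a semi-simple Hopf algebra over a field of characteristic $p>0$.
Suppose that the order of $S^2$ divides $p^j+1$ for some $j\geq 0$. Then $H^*$
is unimodular and $S^4=\id$. If moreover $p$ does not divide $\dim H$, then
$H$ is cosemisimple and $S^2=\id$.
\end{thm}

The proofs study the cyclic rotation of the invariants in a tensor power
$X^{\ot s}$. Its trace is the higher Frobenius-Schur indicator of
\cite{KSZ2,NS}. Reducing this trace modulo a prime $s$ is the idea of McKay's
proof of Cauchy's theorem \cite{M}, and of its Hopf algebra version in
\cite{KSZ2}. In characteristic $p$ the trace itself retains too little
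information, so we use the Brauer character of the rotation, which is an
algebraic integer. We show that this number is $p$-adically continuous in $s$,
and that for self-dual $X$ it takes only finitely many values at prime $s$.
Dirichlet's theorem on primes in progressions then turns congruences into
equalities in characteristic zero, although $H$ itself is never lifted.

The paper is arranged as follows. Section \ref{prelims} collects standard facts
and two lemmas of linear algebra. Section \ref{rot} develops the lifted
indicators, and Section \ref{pfburnside} applies them to prove Theorem
\ref{burnside}. Section \ref{twisted} constructs a module over $H^*$ which is
needed for both main theorems. Theorem \ref{odd} and Corollary \ref{lift} are
proved in Section \ref{pfodd}, and Theorem \ref{even} in Section \ref{pfeven}.

\begin{rem}
We do not prove the full conjecture. In even dimension, and in characteristic
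$2$, we obtain only Theorem \ref{even}. The route through Theorem
\ref{burnside} cannot work in even dimension, as that theorem already fails
for group algebras.
\end{rem}

\section{Preliminaries}\label{prelims}

Theorems \ref{odd} and \ref{burnside} are known in characteristic zero. So from
now on, $H$ is a semi-simple Hopf algebra of dimension $n$ over a field $k$ of
characteristic $p>0$. We write $\Delta(h)=h_1\ot h_2$, and $\epsilon$ for the
counit. By \cite{LS}, $H$ stays semi-simple under field extension, and has a
unique two-sided integral $\Lambda$ with $\epsilon(\Lambda)=1$. It satisfies
$S(\Lambda)=\Lambda$, and acts on any module $X$ as a projection onto the
invariants $X^H$. The map $h\ot x\mapsto h_1\ot h_2x$ is bijective, so the
module $H\ot X$ is free on the subspace $1\ot X$.

We will use the following known results.

\begin{thm}\label{known}\hfill
\begin{enumerate}
\item \cite{LS} The form $(a,b)\mapsto\langle ab,\Lambda\rangle$ on $H^*$ is
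non-degenerate.
\item \cite{R} There is a group-like element $g\in H$ such that
\[
S^4(h)=ghg^{-1}\quad\text{and}\quad
\Lambda_2\ot\Lambda_1=\Lambda_1\ot S^2(\Lambda_2)g.
\]
The Hopf algebra $H^*$ is unimodular if, and only if, $g=1$.
\item \cite{NZ} For any group-like $x$, $H$ is free over the group algebra
$k\langle x\rangle$.
\item \cite{EG} A Hopf algebra over $k$ is semi-simple and cosemisimple if, and
only if, it is involutory and its dimension is prime to $p$.
\end{enumerate}
\end{thm}

By (iii), the order of $g$ divides $n$. It is also prime to $p$: the trivial
module is a summand of $H$, so it is projective over $k\langle g\rangle$.
Applying the iterated coproduct to the first factor in (ii) gives
\begin{equation}\label{cyc}
\Lambda_2\ot\cdots\ot\Lambda_s\ot\Lambda_1
=\Lambda_1\ot\cdots\ot\Lambda_{s-1}\ot S^2(\Lambda_s)g.
\end{equation}

\begin{lm}\label{kappa}
For $s\geq 2$, the operator
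$\kappa_s(x_1\ot\cdots\ot x_s)=x_2\ot\cdots\ot x_s\ot S^{-2}(x_1)$ on
$H^{\ot s}$ preserves $(H^{\ot s})^H$. The restriction of $\kappa_s^s$ to this
subspace is conjugate to the operator $(S^{-2})^{\ot(s-1)}$ on
$H^{\ot(s-1)}$. If $g=1$, then $\kappa_s$ commutes with the action of
$\Lambda$.
\end{lm}

\begin{proof}
By (\ref{cyc}),
\[
\kappa_s\big(\Lambda\cdot(x_1\ot\cdots\ot x_s)\big)
=\Lambda\cdot\big(x_2\ot\cdots\ot x_s\ot gS^{-2}(x_1)\big),
\]
which gives the first and last assertions. By freeness,
$y\mapsto\Lambda\cdot(1\ot y)$ is a bijection
$H^{\ot(s-1)}\to(H^{\ot s})^H$. It intertwines $(S^{-2})^{\ot(s-1)}$ with
$\kappa_s^s=(S^{-2})^{\ot s}$, since $S^{-2}$ is a Hopf automorphism fixing
$\Lambda$.
\end{proof}

Now let $\FF$ be a finite field of characteristic $p$ with $Q$ elements. Put
$\cO=W(\overline{\FF})$, and let $[\lambda]\in\cO$ be the Teichm\"uller lift of
$\lambda\in\overline{\FF}$.

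\begin{define}
The \emph{Brauer trace} of an operator $F$ over $\overline{\FF}$ is
$\Br(F)=\sum[\lambda]\in\cO$, where $\lambda$ runs over the eigenvalues of $F$
with their algebraic multiplicities.
\end{define}

The Brauer trace is an algebraic integer which reduces to $\tr F$. It is
additive on direct sums and multiplicative on tensor products. The next lemma
is a standard form of Gauss's congruence for matrices.

\begin{lm}\label{gauss}
Let $F$ be a square matrix over $\FF$, let $\tilde F$ be any lift of $F$ to
$\cO$, and let $q$ be a power of $Q$. Then
$\tr(\tilde F^q)\equiv\Br(F)\pmod{q\cO}$.
\end{lm}

\begin{proof}
Write $q=p^a$. Expand $\tr((\tilde F+pB)^q)$ as a sum over words in the letters
$\tilde F$ and $pB$, and group the words into orbits under rotation. A word
whose orbit has size $p^b$ is a $p^{a-b}$-th power. If it contains the letter
$pB$, its orbit therefore contributes a multiple of $p^{b+p^{a-b}}$, and hence
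of $q$. Thus $\tr(\tilde F^q)$ modulo $q$ is independent of the lift. We may
choose a lift which is conjugate to a triangular matrix with diagonal entries
$[\lambda]$. Then the trace is $\sum[\lambda^q]$. This equals $\Br(F)$, because
$\lambda\mapsto\lambda^Q$ permutes the eigenvalues of $F$.
\end{proof}

\begin{lm}\label{root}
Let $\ell\neq p$ be a prime, and let $\lambda\in\overline{\FF}^{\,*}$ have order
divisible by $\ell$. There is a constant $c\geq 0$ with the following property.
For every $j\geq c$ and every operator $\Theta$ over $\FF$, the multiplicity of
$\lambda$ as an eigenvalue of $\Theta^{\ell^j}$ is divisible by $\ell^{j-c}$.
\end{lm}

\begin{proof}
Choose a finite field $\FF'\supset\FF(\lambda)$ whose order $Q'$ is $1$ modulo
$\ell^2$, and let $c=v_\ell(Q'-1)$, where $v_\ell$ is the $\ell$-adic valuation.
Then $v_\ell(Q'^d-1)=c+v_\ell(d)$ for all $d\geq 1$. If $\mu^{\ell^j}=\lambda$,
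then $\ell^{j+1}$ divides the order of $\mu$, so $\ell^{j-c}$ divides the degree
of $\mu$ over $\FF'$. The eigenvalues $\mu$ of $\Theta$ with
$\mu^{\ell^j}=\lambda$, counted with multiplicity, form a union of Galois orbits
over $\FF'$. The lemma follows.
\end{proof}

Call $H$ \emph{split} if it is a product of matrix algebras over $k$.

\begin{lm}\label{finite}
In proving Theorems \ref{odd} and \ref{burnside}, we may assume that $k$ is
finite and $H$ is split.
\end{lm}

\begin{proof}
Extend $k$ so that $H$ is split, and choose a basis of matrix units. Let
$B\subset k$ be the subring generated by the matrix entries of $\Delta$,
$\epsilon$ and $S$. If $S^2\neq\id$, adjoin the inverse of a non-zero entry of
$S^2-\id$. The quotient of $B$ by a maximal ideal is a finite field, over which
we obtain a split semi-simple Hopf algebra of dimension $n$. It is involutory
only if $H$ is. Its antipode permutes the primitive central idempotents just as
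that of $H$ does, so it has the same number of self-dual simple modules.
\end{proof}

\section{Rotations of tensor powers}\label{rot}

In this section and the next, $p$ and $n$ are odd, $k=\FF$, and $H$ is split.
Let $K(H)$ be the Grothendieck ring of $\Rep H$, and let $\tau:K(H)\to\ZZ$ be
the linear map given by $\tau(X)=\dim X^H$.

\begin{lm}\label{pivot}
There is a power $u$ of $g$ such that $u^2=g$ and $S^2(h)=uhu^{-1}$.
\end{lm}

\begin{proof}
Let $m$ be the order of $g$, which is odd. Then $S^{2m}$ has square $\id$. Let
$t$ be the multiplicity of its eigenvalue $1$ minus that of its eigenvalue
$-1$; this is an odd integer. Take $s=2^j$, and let $\Theta$ be the restriction
of $\kappa_s^m$ to $(H^{\ot s})^H$. By Lemma \ref{kappa}, the eigenvalue $-1$ of
$\Theta^s$ has multiplicity $(n^{s-1}-t^{s-1})/2$. So Lemma \ref{root} gives
$n^{s-1}\equiv t^{s-1}$ modulo $2^{j-c}$. Since $n^s\equiv t^s\equiv 1$ modulo
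$2^j$, we get $n\equiv t$ modulo $2^{j-c}$ for all large $j$. Hence $t=n$, that
is, $S^{2m}=\id$. Thus $S^2=(S^4)^{(m+1)/2}$, and we take $u=g^{(m+1)/2}$.
\end{proof}

For a module $X$, define an operator on $X^{\ot s}$ by
\[
\rho_{X,s}(x_1\ot\cdots\ot x_s)=x_2\ot\cdots\ot x_s\ot u^{-1}x_1 .
\]
Since $S^2(h)g=uhu$, equation (\ref{cyc}) shows that $\rho_{X,s}$ sends
$\Lambda\cdot(x_1\ot\cdots\ot x_s)$ to
$\Lambda\cdot(x_2\ot\cdots\ot x_s\ot ux_1)$. So it preserves the invariants. As
$u$ is group-like, $\rho_{X,s}^s$ is the identity on the invariants, and
\begin{equation}\label{power}
(\rho_{X,st})^t=\rho_{X^{\ot t},s}.
\end{equation}

\begin{define}
For $s$ prime to $p$, the \emph{lifted indicator} $\nu_s(X)$ is the Brauer trace
of $\rho_{X,s}$ on $(X^{\ot s})^H$.
\end{define}

Thus $\nu_1=\tau$, and $\nu_s(X)$ is a sum of $\tau(X^{\ot s})$ roots of unity
of order dividing $s$. It lies in $\ZZ[\zeta_s]$, where $\zeta_s\in\cO$ is a
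primitive $s$-th root of unity.

\begin{lm}\label{congr}
The indicator $\nu_s$ extends to a linear map $K(H)\to\ZZ[\zeta_s]$. For each
prime $\ell\neq p$ there is a constant $c\geq 0$ such that
\[
\nu_\ell\big(x^{\ell^j}\big)\equiv\tau\big(x^{\ell^{j+1}}\big)
\pmod{\ell^{j-c}\,\ZZ[\zeta_\ell]}
\]
whenever $x$ is the class of a module and $j\geq c$.
\end{lm}

\begin{proof}
The invariants of $(X\oplus Y)^{\ot s}$ form a direct sum indexed by the words
in $X$ and $Y$, and the rotation permutes the summands. The orbit of a
non-constant word has a size $d>1$ dividing $s$. On the sum over such an orbit,
the rotation is conjugate over $\overline{\FF}$ to its product with a primitive
$d$-th root of unity, so its Brauer trace is zero. This proves additivity.

By (\ref{power}), $\rho_{X^{\ot\ell^j},\ell}$ is an $\ell^j$-th power on the
invariants. By Lemma \ref{root}, each of its eigenvalues other than $1$ has
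multiplicity divisible by $\ell^{j-c}$, with $c$ independent of $X$ and $j$.
This gives the congruence.
\end{proof}

\begin{prop}\label{values}
Let $X$ be a self-dual module. Then $\nu_\ell(X)$ takes only finitely many
values as $\ell$ runs over the primes different from $p$.
\end{prop}

\begin{proof}
Let $x$ be the class of $X$. Multiplication by $x$ on $K(H)$ has a symmetric
matrix in the basis of simple modules. So the minimal polynomial $f$ of $x$ has
distinct roots $\lambda_1,\ldots,\lambda_r$. There are unique algebraic numbers
$c_a$ such that $\tau(x^i)=\sum_a c_a\lambda_a^i$ for all $i\geq 0$, and the
Galois group of $\QQ$ permutes the pairs $(\lambda_a,c_a)$. Hence
\[
P(z)=\prod_{\pi\in S_r}\Big(z-\sum_a c_a\lambda_{\pi(a)}\Big)
\]
has rational coefficients. It is enough to show that $P(\nu_\ell(X))=0$ when
$\ell$ does not divide the discriminant of $f$.

For such $\ell$, the ring $B=\ZZ_\ell\ot\ZZ[x]\cong\ZZ_\ell[z]/(f)$ is a product
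of unramified extensions of $\ZZ_\ell$. Let $\varphi$ be its Frobenius
automorphism. From $\varphi(b)\equiv b^\ell$ modulo $\ell$ we get
$\varphi(b^{\ell^j})\equiv b^{\ell^{j+1}}$ modulo $\ell^{j+1}$. Consider the
$\ZZ_\ell$-linear map
\[
\delta=\nu_\ell-\tau\circ\varphi:\ B\to\ZZ_\ell\ot\ZZ[\zeta_\ell].
\]
By Lemma \ref{congr} applied to $x^i$, the value $\delta(x^{i\ell^j})$ is
divisible by $\ell^{j-c}$ for all $i\geq 0$. For fixed $j$, the elements
$x^{i\ell^j}$ span $B$, since the $\ell$-th power map is an automorphism of
$B/\ell B$. Thus every value of $\delta$ is divisible by $\ell^{j-c}$ for all
large $j$, and $\delta=0$.

Therefore $\nu_\ell(X)=\tau(\varphi(x))$. The automorphism $\varphi$ permutes
the $r$ characters $x\mapsto\lambda_a$ of $B$ with values in
$\overline{\QQ}_\ell$. So this number is $\sum_a c_a\lambda_{\pi(a)}$ for some
$\pi$, and is a root of $P$.
\end{proof}

Next we study the dependence of $\nu_s(X)$ on $s$ modulo powers of $p$. The
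ordinary indicators of a Hopf algebra form a linearly recursive sequence
\cite{KMN}; we will need a similar recursion for the lifted ones.

Fix a power $q$ of $Q$. For a module $X$, let $\Omega$ be the invertible
operator $h\ot x\mapsto h_1\ot h_2x$ on $H\ot X$. Index the factors of
$(H\ot X)^{\ot q}$ by $\ZZ/q\ZZ$. Let $C$ be the operator which moves the $i$-th
copy of $X$ to position $i+1$, for all $i$, and leaves the copies of $H$ in
place. Put
\[
T_X=C\circ\Omega^{\ot q}.
\]
This construction commutes with module homomorphisms.

\begin{lm}\label{oddorder}
The operator $T_X$ has odd order.
\end{lm}

\begin{proof}
We first observe that $T_{X^{\ot s}}$ is an $s$-th power. Define $\Theta$ on
$(H\ot X^{\ot s})^{\ot q}$ by
\[
\bigotimes_i\big(h^i\ot x^i_1\ot\cdots\ot x^i_s\big)\ \longmapsto\
\bigotimes_i\big(h^i_1\ot h^{i-1}_2x^{i-1}_s\ot x^i_1\ot\cdots\ot x^i_{s-1}\big),
\]
where the subscripts on $h^i$ are Sweedler indices. After $s$ applications, the
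$i$-th factor is
$h^i_1\ot h^{i-1}_2x^{i-1}_1\ot\cdots\ot h^{i-1}_{s+1}x^{i-1}_s$. So
$\Theta^s=T_{X^{\ot s}}$.

If $Y$ is a vector space with the trivial action, then
$T_{H\ot Y}=T_H\ot C_Y$, where $C_Y$ is the cyclic shift of $Y^{\ot q}$. The
shift $C_Y$ is unipotent, as $q$ is a power of $p$. Now
$H^{\ot s}\cong H\ot Y$ with $\dim Y=n^{s-1}$. Hence, if $\lambda$ has
multiplicity $\mu$ as an eigenvalue of $T_H$, it has multiplicity
$n^{(s-1)q}\mu$ as an eigenvalue of $T_{H^{\ot s}}$. Suppose that $\lambda$ has
even order, and take $s=2^j$. Since $n$ is odd, Lemma \ref{root} shows that
$2^{j-c}$ divides $\mu$ for all large $j$. So $\mu=0$.

Any module $X$ embeds in some $H\ot Y$, so all eigenvalues of $T_X$ have odd
order. The unipotent part of $T_X$ has odd order because $p$ is odd.
\end{proof}

\begin{prop}\label{period}
For each module $X$ and each power $q$ of $Q$, there is an odd integer $N$ such
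that $\nu_s(X)\equiv\nu_{s'}(X)\pmod{q\cO}$ whenever $s$ and $s'$ are prime to
$p$ and $s\equiv s'\pmod N$.
\end{prop}

\begin{proof}
Let $F_s=\rho_{X,s}\circ\Lambda$, acting on all of $X^{\ot s}$. Then
$\nu_s(X)=\Br(F_s)$. Let $E$ be the operator $h\mapsto\epsilon(h)\Lambda$ on
$H$, and let $U$ be the action of $u^{-1}$ on $X$. Choose bases of $H$ and $X$,
indexed by Greek and Latin letters respectively, and write matrix entries with
the row index first.

To act by $\Lambda$ on $x_1\ot\cdots\ot x_s$, we may start from
$\Lambda\ot x_1\ot\cdots\ot x_s$, apply $\Omega$ to the factor $H$ together with
the copies $s,s-1,\ldots,1$ of $X$ in turn, and finally apply $\epsilon$. So the
entry of $F_s$ in row $(b_1,\ldots,b_s)$ and column $(a_1,\ldots,a_s)$ is
\begin{equation}\label{entry}
\sum_{\alpha_0,\ldots,\alpha_s,\,b_0}E(\alpha_s;\alpha_0)\,U(b_s;b_0)
\prod_{j=1}^s\Omega(\alpha_{j-1},b_{j-1};\alpha_j,a_j).
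\end{equation}
Choose arbitrary lifts $\tilde\Omega,\tilde E,\tilde U$ of these three matrices
to $W(\FF)$. Substituting them in (\ref{entry}) defines a lift $\tilde F_s$ of
$F_s$, and $\tilde T=C\circ\tilde\Omega^{\ot q}$ is a lift of $T_X$. We have
\[
\tr(\tilde F_s^q)=\sum\prod_{i\in\ZZ/q\ZZ}\Big(
\tilde E(\alpha_{i,s};\alpha_{i,0})\,\tilde U(a_{i,s};a_{i,0})
\prod_{j=1}^s\tilde\Omega(\alpha_{i,j-1},a_{i+1,j-1};\alpha_{i,j},a_{i,j})\Big),
\]
summed over all indices $\alpha_{i,j}$ and $a_{i,j}$ with $i\in\ZZ/q\ZZ$ and
$0\leq j\leq s$. Now take the product over $i$ first. For fixed $j$, the factors
$\tilde\Omega$ multiply to the entry of $\tilde T$ in row
$(\alpha_{i,j-1},a_{i,j-1})_i$ and column $(\alpha_{i,j},a_{i,j})_i$. Together
with Lemma \ref{gauss}, this gives
\[
\nu_s(X)\equiv\tr(\tilde F_s^q)
=\tr\big((\tilde E\ot\tilde U)^{\ot q}\,\tilde T^s\big)\pmod{q\cO}.
\]
Let $N$ be the order of $\tilde T$ modulo $q$. It is the order of $T_X$ times a
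power of $p$, so it is odd by Lemma \ref{oddorder}.
\end{proof}

\section{Proof of Theorem \ref{burnside}}\label{pfburnside}

By Lemma \ref{finite}, we may keep the assumptions of Section \ref{rot}. Let $V$
be a self-dual simple module, with class $v$. Put $m_i=\tau(v^i)$, so that
$m_2=1$. We will show that $\nu_2(V)=1$.

\begin{cl}\label{exact}
There are arbitrarily large powers $s$ of $2$ such that $\nu_s=\tau$ on the
subring $\ZZ[v]$ of $K(H)$.
\end{cl}

\begin{proof}
Let $X$ be a tensor power of $V$. By Proposition \ref{values}, the numbers
$\nu_\ell(X)$, for primes $\ell\neq p$, form a finite set $\Sigma\subset\cO$.
Let $s=2^a$ with $a\geq 0$, and let $q$ and $N$ be as in Proposition
\ref{period}. Since $N$ is odd, Dirichlet's theorem provides a prime
$\ell\neq p$ with $\ell\equiv s$ modulo $N$. Thus $\nu_s(X)$ is congruent to an
element of $\Sigma$ modulo $q$. As $q$ is arbitrarily large and $\Sigma$ is
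finite, $\nu_s(X)\in\Sigma$.

Now fix $q$ so large that the elements of $\Sigma$ are distinct modulo $q$. If
$s$ is a power of $2$ and $s\equiv 1$ modulo the corresponding $N$, then
$\nu_s(X)$ and $\nu_1(X)$ are congruent elements of $\Sigma$, so they are equal.
Finitely many powers of $v$ span $\ZZ[v]$, and there are arbitrarily large
powers of $2$ congruent to $1$ modulo finitely many given odd numbers. The claim
follows by linearity.
\end{proof}

\begin{cl}\label{oddmult}
There is an odd $i$ such that $m_i$ is odd.
\end{cl}

\begin{proof}
Take $s>1$ as in Claim \ref{exact}. Then $m_i=\nu_s(v^i)$ is a sum of $m_{is}$
roots of unity of $2$-power order. Since
$(1-\zeta_s)\ZZ[\zeta_s]\cap\ZZ=2\ZZ$, we get $m_i\equiv m_{is}$ modulo $2$ for
all $i$. The finite ring $\ZZ[v]/(2)$ is a product of local rings. If $s$ is
large, the image $y$ of $v^s$ is, in each factor, either zero or a unit of odd
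order. So $y^{d+1}=y$ for some odd $d$. Modulo $2$, we find
\[
m_{d+2}\equiv\tau(y^{d+2})=\tau(y^2)\equiv m_2=1. \qedhere
\]
\end{proof}

The next step is a familiar parity argument for the Frobenius-Schur sign;
compare \cite{FRS}.

\begin{cl}\label{plus}
$\nu_2(V)=1$.
\end{cl}

\begin{proof}
The line $(V\ot V)^H$ is spanned by a non-degenerate tensor
$b=\sum_a x_a\ot y_a$. We have $\rho_{V,2}\,b=\eta b$, where
$\eta=\nu_2(V)=\pm1$. Take $i$ as in Claim \ref{oddmult}, and put
$X=V^{\ot i}$. The tensor
\[
b_i=\sum(x_{a_1}\ot\cdots\ot x_{a_i})\ot(y_{a_i}\ot\cdots\ot y_{a_1})\in X\ot X
\]
is invariant and non-degenerate, and $\rho_{X,2}\,b_i=\eta^ib_i=\eta b_i$. Write
$X=X^H\oplus X'$ as modules. There are no invariants in $X^H\ot X'$ or in
$X'\ot X^H$, so the component of $b_i$ in $X^H\ot X^H$ is non-degenerate. On
this summand $\rho_{X,2}$ is the ordinary flip. If $\eta=-1$, we would have a
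non-degenerate skew-symmetric tensor on a space of odd dimension $m_i$. This is
impossible, as $p\neq2$.
\end{proof}

Now let $x$ be the class of the regular module, so that $x^m=n^{m-1}x$ and
$\tau(x)=1$. Lemma \ref{congr} with $\ell=2$ gives
\[
n^{2^j-1}\nu_2(x)\equiv n^{2^{j+1}-1}\pmod{2^{j-c}}.
\]
Hence $\nu_2(x)\equiv n^{2^j}\equiv 1$ modulo $2^{j-c}$ for all large $j$, and so
$\nu_2(x)=1$. On the other hand, $\nu_2$ vanishes on simple modules which are
not self-dual. By Claim \ref{plus},
\[
1=\nu_2(x)=\sum_{V\cong V^*}\dim V,
\]
where $V$ runs over the self-dual simple modules. The trivial module already
contributes $1$, so there are no others. This proves the theorem.

\section{\boldmath Twisted traces on $H^*$}\label{twisted}

In this section $k$ is algebraically closed, and $p$ and $n$ are arbitrary. Let
$\vartheta$ be the coalgebra automorphism $h\mapsto S^2(h)g$ of $H$, so that
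$\vartheta^m(h)=S^{2m}(h)g^m$. Let $\sigma(a)=a\circ\vartheta$ be the transposed
automorphism of the algebra $H^*$. Theorem \ref{known}(ii) says that
\begin{equation}\label{naka}
\langle ab,\Lambda\rangle=\langle b\,\sigma(a),\Lambda\rangle,
\qquad a,b\in H^*.
\end{equation}
Taking $b=1$ shows that $\langle\,\cdot\,,\Lambda\rangle$ is invariant under
$\sigma$.

\begin{lm}\label{module}
Suppose that the order of $S^2$ is prime to $p$. Then there are an $H^*$-module
$M$ and an invertible operator $\phi$ on $M$ such that $\tr\phi\neq0$ and
$\phi a\phi^{-1}=\sigma(a)$ on $M$ for all $a\in H^*$.
\end{lm}

\begin{proof}
The order $m$ of $\sigma$ is prime to $p$. Form the crossed product
$B=\bigoplus_{i\in\ZZ/m\ZZ}H^*z^i$, with $za=\sigma(a)z$ and $z^m=1$. Define
$\Psi:B\to k$ by $\Psi(az)=\langle a,\Lambda\rangle$, and by zero on the other
summands. By (\ref{naka}) and invariance under $\sigma$,
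\[
\Psi(az^i\cdot bz^{1-i})=\langle a\,\sigma^i(b),\Lambda\rangle
=\langle b\,\sigma^{1-i}(a),\Lambda\rangle=\Psi(bz^{1-i}\cdot az^i).
\]
So $\Psi$ is a trace on $B$, and $\Psi(z)=\epsilon(\Lambda)=1$.

As $p\nmid m$, we can write $z=\sum_i\lambda_ie_i$, where the $\lambda_i$ are
scalars and the $e_i$ are primitive idempotents of $B$. A primitive idempotent
has rank one on exactly one simple $B$-module $M$, and kills the others.
Primitive idempotents belonging to the same $M$ are conjugate, so $\Psi$ takes a
common value $\psi_M$ on them. Therefore
\[
1=\Psi(z)=\sum_M\psi_M\tr(z|_M).
\]
Choose $M$ with $\tr(z|_M)\neq0$, and let $\phi=z|_M$.
\end{proof}

\section{Proof of Theorem \ref{odd} and Corollary \ref{lift}}\label{pfodd}

By Lemma \ref{finite}, we may assume that $H$ is split over a finite field
$\FF$. Let $u$ be as in Lemma \ref{pivot}; we must show that $u=1$. The order of
$u$, and hence that of $S^2$, is prime to $p$. Extend scalars to
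$\overline{\FF}$, and for a module $X$ put $\chi(X)=\Br(u|_X)$.

\begin{cl}\label{real}
$\chi(X^*)=\chi(X)$ for every module $X$.
\end{cl}

\begin{proof}
Let $R=\sum_i e^i\ot e_i\in H^*\ot H$, where $\{e_i\}$ and $\{e^i\}$ are dual
bases. This element has inverse $\sum_i e^i\ot S(e_i)$. Since
$\vartheta(h)=uhu$,
\[
(\sigma\ot\id)(R)=(\id\ot\vartheta)(R)=(1\ot u)R(1\ot u).
\]
Take $M$ and $\phi$ from Lemma \ref{module}. On $M\ot X$, the left side acts as
$(\phi\ot1)R(\phi^{-1}\ot1)$. Rearranging, we obtain
\[
(\phi\ot u^{-1})R=R(\phi\ot u).
\]
Thus $\phi\ot u^{-1}$ and $\phi\ot u$ are conjugate, and
$\Br(\phi)\Br(u^{-1}|_X)=\Br(\phi)\Br(u|_X)$. We may cancel $\Br(\phi)$, since
it reduces to $\tr\phi\neq0$. Finally, $u$ acts on $X^*$ as the transpose of
$u^{-1}|_X$.
\end{proof}

By Theorem \ref{burnside}, the non-trivial simple modules fall into pairs
$\{X,X^*\}$. So Claim \ref{real} gives
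\[
\chi(H)=\sum_{X\text{ simple}}\dim X\cdot\chi(X)=1+2\alpha
\]
for an algebraic integer $\alpha$. In particular $\chi(H)\neq0$. But $H$ is free
over the group algebra of $\langle u\rangle$. If $u$ had order $m>1$, then
$\chi(H)$ would be a multiple of the sum of all $m$-th roots of unity, which is
zero. Hence $u=1$, and Theorem \ref{odd} is proved.

In the situation of Corollary \ref{lift}, $H$ is now involutory and of dimension
prime to $p$, so it is cosemisimple by Theorem \ref{known}(iv). By \cite{EG}, a
semi-simple cosemisimple Hopf algebra over $k$ lifts to a Hopf algebra, free
over $W(k)$, with semi-simple generic fibre. By \cite{St}, there are finitely
many semi-simple cosemisimple Hopf algebras of each dimension over $k$. The last
assertion is \cite[Corollary 1.2]{JL}, applied to the geometric generic fibre.

\section{Proof of Theorem \ref{even}}\label{pfeven}

We may assume that $k$ is algebraically closed. Put $q=p^j$, so that
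$S^{2q}=S^{-2}$.

\begin{cl}
$g=1$.
\end{cl}

\begin{proof}
We first find $y\in H$ such that $\epsilon(y)\neq0$ and
$\langle ab,y\rangle=\langle b\,\sigma^q(a),y\rangle$ for all $a,b\in H^*$. If
$j=0$, take $y=\Lambda$. If $j>0$, the order of $S^2$ is prime to $p$. We then
take $M$ and $\phi$ from Lemma \ref{module}, and define $y$ by
$\langle a,y\rangle=\tr(a\phi^q)$. The required identity follows from
$\phi^qa=\sigma^q(a)\phi^q$, and $\epsilon(y)=\tr(\phi^q)=(\tr\phi)^q\neq0$.

In terms of the coproduct, this identity reads
$y_2\ot y_1=y_1\ot S^{-2}(y_2)g^q$. Applying $h\ot h'\mapsto S(h')h$ to both
sides gives $\epsilon(y)1=\epsilon(y)g^{-q}$. So $g^q=1$. Since the order of $g$
is prime to $p$, we get $g=1$.
\end{proof}

Thus $H^*$ is unimodular and $S^4=\id$. From now on, suppose that $p\nmid n$. We
will use the simplest case of the Brauer construction for permutation modules
(see \cite{B}). For a module $N$ over a group $\langle\gamma\rangle$ of order
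$p$, put
\[
\widehat N=N^{\gamma}/(1+\gamma+\cdots+\gamma^{p-1})N.
\]
This is an additive functor. If $\gamma$ permutes a basis of $N$, then the fixed
basis vectors give a basis of $\widehat N$.

\begin{lm}\label{perm}
Let $G$ be cyclic of order $p^m>1$, and let $N$ be a direct summand of a
permutation $kG$-module. Form $\widehat N$ using the subgroup of order $p$. Then
$\dim N\equiv\dim\widehat N\pmod{p^m}$.
\end{lm}

\begin{proof}
The modules $k[G/D]$ are indecomposable, so by the Krull-Schmidt theorem $N$ is a
direct sum of them. A summand with $D=1$ contributes $p^m$ to $\dim N$ and
nothing to $\dim\widehat N$. On any other summand the subgroup of order $p$ acts
trivially, and the two contributions are equal.
\end{proof}

By Theorem \ref{known}(iv), it suffices to show either that $H$ is involutory or
that it is cosemisimple.

\paragraph{\boldmath Case 1: $p=2$.}
Since $S^4=\id$, the operator $S^2$ permutes a basis of $H$. Let $t$ be the
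number of fixed basis vectors, which is odd. Let $s>1$ be a power of $2$. The
operator $\kappa_s$ permutes the tensor basis of $H^{\ot s}$, and so makes it a
permutation module for a cyclic group of order $2s$. By Lemma \ref{kappa},
$N=(H^{\ot s})^H$ is a direct summand, with $\dim N=n^{s-1}$ and
$\dim\widehat N=t^{s-1}$. Lemma \ref{perm} gives $n^{s-1}\equiv t^{s-1}$, and
therefore $n\equiv t$, modulo $2s$. Taking $s$ large, we get $t=n$. So
$S^2=\id$.

\paragraph{\boldmath Case 2: $p$ is odd.}
For odd $s$, define an algebra homomorphism $\Delta_s:H\to H^{\ot s}$ by
\[
\Delta_s(h)=h_1\ot S^2(h_2)\ot h_3\ot\cdots\ot S^2(h_{s-1})\ot h_s.
\]
It makes $H^{\ot s}$ a free $H$-module of rank $n^{s-1}$. Since $S^4=\id$, we
have $\Delta_{pt}=\Delta_t^{\ot p}\circ\Delta_p$ for odd $t$. By (\ref{cyc}), the
ordinary cyclic shift of $H^{\ot s}$ takes $\Delta_s(\Lambda)$ to
$\Delta_s(S^2(\Lambda))$, and so fixes it.

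For an algebra $A$, let $\gamma$ act on $A^{\ot p}$ by the cyclic shift. Then
$a\mapsto a^{\ot p}$ is a ring isomorphism $A\to\widehat{A^{\ot p}}$. It is
natural in $A$, and semilinear for the Frobenius automorphism of $k$. Hence there
is a unique idempotent $e\in H$ such that $\Delta_p(\Lambda)$ has the same class
as $e^{\ot p}$. For $a\in H^*$, the functional $a^{\ot p}$ vanishes on the image
of $1+\gamma+\cdots+\gamma^{p-1}$. Therefore
\begin{equation}\label{frob}
\langle a\,S^2(a)\,a\cdots S^2(a)\,a,\Lambda\rangle=\langle a,e\rangle^p,
\end{equation}
where the product has $p$ factors. In particular, $\epsilon(e)=1$.

We claim that $e=\Lambda$. Let $s=p^m$ and $t=p^{m-1}$. The cyclic shift makes
$H^{\ot s}$ a permutation module for a cyclic group of order $s$, and
$N=\Delta_s(\Lambda)H^{\ot s}$ is a direct summand of dimension $n^{s-1}$. The
subgroup of order $p$ shifts the factors of $A^{\ot p}$, where $A=H^{\ot t}$. By
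naturality, $\Delta_s(\Lambda)$ has the same class as $\Delta_t(e)^{\ot p}$. So
\[
\dim\widehat N=\dim\Delta_t(e)H^{\ot t}=n^{t-1}\dim eH.
\]
By Lemma \ref{perm} and Euler's theorem,
\[
\dim eH\equiv n^{s-t}\equiv1\pmod{p^m}.
\]
As $m$ is arbitrary, $\dim eH=1$. Now $eH$ contains both $e$ and
$e\Lambda=\Lambda$, and both have counit $1$. So $e=\Lambda$.

Let $J$ be the Jacobson radical of $H^*$, which is stable under $S^2$. By
(\ref{frob}), if $\Lambda$ vanishes on $J^{pi}$, then it vanishes on $J^i$. Since
$J$ is nilpotent, $\Lambda$ vanishes on the ideal $J$. By Theorem
\ref{known}(i), $J=0$. Thus $H$ is cosemisimple, which completes the proof.

\end{document}
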